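# Sharp propagation of chaos for particles with short-range interaction in the diffusion coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ particles whose drift and diffusion matrix depend on the particles within distance $\varepsilon$, so that each has about $M=N\varepsilon^d$ neighbours. We prove that the relative entropy of $k$ particles with respect to the McKean–Vlasov law is at most $C(k/M^2+k^2/(NM))$ for every $k\le N$. The constant is uniform from the mean-field regime $M=N$ down to $M$ of order $\log^3N$. The interaction must be linearly stable, but it need not be small. An example shows that the bound has the exact order for every $k$.

## 1. Introduction and main results

We study $N$ particles on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ which interact over a distance $\varepsilon\in(0,1]$:
$$dX^i_t=b[\mu_t](X^i_t)\,dt+\sqrt2\,a[\mu_t](X^i_t)^{1/2}dB^i_t,\qquad \mu_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.\tag{1.1}$$
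The $B^i$ are independent Brownian motions. Each particle carries a fixed label $\sigma$, its species. The state space is thus $\mathsf E=\mathbb T^d\times\{1,\dots,S\}$, and a measure $\mu$ on $\mathsf E$ has components $\mu^\sigma$. Derivatives, translations and convolutions act on the position.

Write $f_\varepsilon$ for the periodization of $\varepsilon^{-d}f(\cdot/\varepsilon)$. Given $\Phi^\sigma\in C_c^\infty(\mathbb R^d;\mathbb R^q)$, odd $\kappa^\sigma\in C_c^\infty(\mathbb R^d;\mathbb R^d)$, and functions $a(x,u)$, $b(x,u)$ on $\mathsf E\times\mathbb R^q$, we set
$$\Phi_\varepsilon*\mu=\sum_\sigma\Phi^\sigma_\varepsilon*\mu^\sigma,\qquad(\mathcal K\mu)^\sigma=\varepsilon^{-1}\kappa^\sigma_\varepsilon*\mu^\sigma,$$
$$a[\mu]=a(\cdot,\Phi_\varepsilon*\mu),\qquad b[\mu]=b(\cdot,\Phi_\varepsilon*\mu)+\mathcal K\mu .$$
The associated McKean–Vlasov equation is
$$\partial_t\rho=\mathcal F(\rho):=\nabla^2:(a[\rho]\rho)-\nabla\cdot(b[\rho]\rho).\tag{1.2}$$
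Let $F^k_t$ be the law of $(X^1_t,\dots,X^k_t)$. We want the size of $H^k_t=H(F^k_t|\rho_t^{\otimes k})$ in terms of $k$, $N$ and the number of neighbours
$$M=N\varepsilon^d .$$

For fixed $\varepsilon$ and constant diffusion, Lacker [11] found the optimal order $k^2/N^2$ from the BBGKY hierarchy. His method was extended to infinite horizons [12], singular drifts [19] and non-pairwise drifts [2]. Grass, Guillin and Poquet [6], whose work is our starting point, reached the same order for a diffusion matrix $a_1+a_2*\mu$. They require the oscillation of $a_2$ to be below the ellipticity constant. For a kernel of range $\varepsilon$, this oscillation is of order $\varepsilon^{-d}$.

Nonlinear diffusion and cross-diffusion equations arise from (1.1) when $\varepsilon\to0$ and $M\to\infty$. This is Oelschläger's moderate regime [16]; see [20] for a recent convergence theorem for the porous medium equation. Interacting diffusion coefficients were treated with logarithmically small $\varepsilon$ in [10, 4] and with an algebraic scaling in [14], and fluctuations were studied in [9]. The entropy estimates of [5, 15, 3] control the whole system and then pass to the marginals. For instance, for constant diffusion and a histogram interaction, Belomestny and Morozova [3] obtain $k/M$ up to a bias and logarithmic terms. To our knowledge, the true order of $H^k_t$ in the moderate regime was not known.

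Our stability assumption involves the $S\times S$ matrix
$$P_{\sigma\sigma'}(t,x,z)=\delta_{\sigma\sigma'}\big(z\cdot az+i\rho_t^\sigma(x)\,z\cdot\hat\kappa^\sigma(z)\big)+\rho_t^\sigma(x)\,\nabla_u(z\cdot az)\cdot\hat\Phi^{\sigma'}(z),\qquad z\in\mathbb R^d .$$
Here $a$ is evaluated at $((x,\sigma),\Phi_\varepsilon*\rho_t(x))$ and $\hat f(z)=\int e^{-iz\cdot y}f(y)dy$.

**Theorem 1.1.** *There is an integer $n_0=n_0(d)$ with the following property. Let $T,\lambda,L>0$ and assume:*

1. *(i) Smooth elliptic coefficients: $a$ and $b$ are smooth, they and their derivatives grow at most polynomially in $u$, and $a$ is symmetric with $a\ge\lambda\,\mathrm{Id}$.*
2. *(ii) Independence at $t=0$: the $X^i_0$ are i.i.d. with law $\rho_0$.*
3. *(iii) Regular limit: $\rho$ is a smooth solution of (1.2) on $[0,T]$, with $\rho_t\ge1/L$ and $\|\rho_t\|_{C^{n_0}}\le L$.*
4. *(iv) Linear stability: the eigenvalues of $P(t,x,z)$ have real part at least $\lambda|z|^2$.*

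*Then there is $C_*$, depending only on $d,T,\lambda,L,a,b,\Phi,\kappa$, such that whenever $N\ge2$ and $M\ge C_*\log^3N$,*
$$\sup_{t\le T}H^k_t\le C_*\Big(\frac{k}{M^2}+\frac{k^2}{NM}\Big),\qquad 1\le k\le N .$$

**Theorem 1.2.** *Let $S=q=1$, $b=\kappa=0$ and $\rho\equiv1$. Let $\Phi=\phi$ be an even probability density, and*
$$a(x,u)=\big(1+u+(2+\cos2\pi x_1)(u-1)^2\big)\mathrm{Id}.$$
*Under (ii), Theorem 1.1 applies. Moreover, for each $t>0$ there are $c,C,\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$, $N\geq2$ and $M\ge C\log^3N$,*
$$H^k_t\ge c\Big(\frac{k}{M^2}+\frac{k^2}{NM}\Big),\qquad1\le k\le N .$$

The *local equation* is (1.2) with $\Phi_\varepsilon*\rho$ replaced by $\sum_\sigma\rho^\sigma\int\Phi^\sigma$, and $(\mathcal K\rho)^\sigma$ by $-\int\kappa^\sigma(y)\,y\cdot\nabla\rho^\sigma dy$. For this equation we make the first replacement in the argument of $a$ in $P$ as well.

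**Corollary 1.3.** *Assume (i) and (ii), and let $\Phi$ be even. Let $\varrho$ be a smooth positive solution of the local equation on $[0,T]$, starting from $\rho_0$ and satisfying (iv). For $\varepsilon\le\varepsilon_0$, $N\ge2$ and $M\ge C\log^3N$,*
$$\sup_{t\le T}H(F^k_t|\varrho_t^{\otimes k})\le C\Big(k\varepsilon^4+\frac k{M^2}+\frac{k^2}{NM}\Big),\qquad 1\le k\le N.$$

**Remarks**

- Every scaling $\varepsilon=N^{-\beta/d}$ with $0\le\beta<1$ is covered. The entropy tends to zero when $k\ll\min(M^2,\sqrt{NM})$, and in Theorem 1.2 only then. For fixed $k$ the total variation error is $O(1/M)$, whereas subadditivity applied to the optimal global bound gives $M^{-1/2}$. An expression of the same shape as ours appears in [13], for drift interactions along a fixed graph.
- The Landau-like model of [6] has $a=a_1+(a_2)_\varepsilon*\mu$ and $\kappa=\nabla\cdot a_2$. For even $a_2$ the two kernel terms in $P$ cancel, so (iv) is just ellipticity. In Oelschläger's gradient model, $a=\mathrm{Id}$ and $\kappa=-\nabla\phi$, and (iv) holds if $\hat\phi\ge0$.
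- The Shigesada–Kawasaki–Teramoto model has scalar diffusivities $d_\sigma+\sum_{\sigma'}a_{\sigma\sigma'}\phi_\varepsilon*\mu^{\sigma'}$, with $d_\sigma>0$, $a_{\sigma\sigma'}\ge0$ and $\phi$ an even probability density. We may modify $a$ at values of $u$ that are never reached. Conjugating $P$ by $\mathrm{diag}(\varrho^\sigma)$ and applying Gershgorin's theorem gives (iv). Corollary 1.3 thus holds for every smooth positive solution.
- Assumption (iv) enters only through Lemma 2.1. For fixed $\varepsilon$, the kernel terms there are of lower order and (iv) can be dropped. We recover the rate of [6] without smallness, for smooth coefficients and independent initial data.
- We do not claim that the threshold $\log^3N$ is optimal.

The main difficulty is that the interaction acts on the time scale $\varepsilon^2$. The entropy hierarchy has coefficients of order $\varepsilon^{-2}$, so Gronwall's lemma would lose a factor $e^{C/\varepsilon^2}$. We show that dissipation dominates these coefficients. The Fisher information controls the entropy below the scale $\theta\varepsilon$, with constant $\theta^2\varepsilon^2$. The entropy above that scale is bounded separately, at the sharp order, by concentration of the empirical measure.

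Splitting the entropy into two scales is an idea from hydrodynamic limits [7]. Damping the hierarchy by a logarithmic Sobolev inequality comes from [12], and absorbing Fisher informations by weighted sums comes from [19, 6].

## 2. Proof of Theorem 1.1

Constants $C,c$ depend only on the data listed in the theorem. We will fix three parameters $A,D,\theta$ in terms of these data. The constants $C,c$ do not depend on them, while $C_\theta$ may depend on $\theta$. Put
$$\nu_t=\mu_t-\rho_t,\qquad\delta=D\sqrt{\log N/M},\qquad r_k=\frac1{M^2}+\frac k{NM}.$$
Since $C_*$ is chosen last, we may assume that $N$ is large, that $\varepsilon^{-d}\le N$, and that $\delta\log N$ is as small as we wish.

### 2.1. Linearization of the McKean–Vlasov equation

Let $\Delta_j$, $j\ge0$, be the Littlewood–Paley blocks. Let $m=d+1$ and $\Lambda=(1-\varepsilon^2\Delta)^{-m}$. This is convolution with $G_\varepsilon$, where the Bessel kernel $G$ is positive, $C^1$, exponentially decaying and in $H^d$. Define
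$$\|f\|_{(n)}^2=\sum_{|\alpha|\le n}\|(\varepsilon\partial)^\alpha f\|_2^2,\qquad[R]_p=\sup_l4^{-l}\|\Delta_l\Lambda R\|_p .$$
We use three elementary facts. First, for a Schwartz function $\psi$,
$$\|\psi_\varepsilon*\nu\|_p\le C_\psi\|\Lambda^2\nu\|_p\le C_\psi\|\Lambda\nu\|_p.\tag{2.1}$$
Second, Leibniz's rule gives, for $n=1,2$,
$$f\nu=\sum_{|\alpha|\le2mn}(\varepsilon\partial)^\alpha(f_\alpha\Lambda^n\nu),\tag{2.2}$$
where $f_\alpha$ is a linear combination of the $(\varepsilon\partial)^\beta f$, $|\beta|\le2mn$. Third, if $\mu\ge0$ and $\|\Lambda\mu\|_\infty\le C$, then balls of radius $\varepsilon$ have mass at most $C\varepsilon^d$. Sobolev's inequality on these balls yields
$$\langle\mu,f^2\rangle\le C\|f\|_{(d)}^2.\tag{2.3}$$
We call $g$ a *bump* if $\|g\|_1\le C$ and $\|g\|_{(2m)}\le C\varepsilon^{-d/2}$, and we write $g^x$ for its translate by $x\in\mathbb T^d$.

Expand $\mathcal F(\rho_t+\nu)=\mathcal F(\rho_t)+\mathcal L_t\nu+\mathcal N_t(\nu)$, where $\mathcal L_t$ is the differential. Let $\mathcal Q_t$ be the symmetric bilinear map giving the quadratic part of $\mathcal N_t$. We often omit $t$.

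**Lemma 2.1.** *Fix $n$. If $n_0$ is large enough, the propagator $U_{t,s}$ of $\mathcal L$ satisfies, for $1\le p\le\infty$,*
$$\|\Delta_jU_{t,s}\Delta_l\|_{L^p\to L^p}\le C2^{-n|j-l|}\big(1+4^j(t-s)\big)^{-2}.$$

*Proof.* We use the calculus of the symbol classes $S^\gamma_{1,0}$, whose operators map $B^\alpha_{p,\infty}$ to $B^{\alpha-\gamma}_{p,\infty}$ [1]. Only finitely many seminorms are involved.

We have $\mathcal L_t=-\mathrm{Op}(\mathsf p_t)+\mathrm{Op}(\mathsf p_t')$ with $\mathsf p_t(x,\eta)=\varepsilon^{-2}P(t,x,\varepsilon\eta)$. By (iii) and $\hat\kappa(0)=0$, the symbol $\mathsf p_t$ is bounded and Lipschitz in time in $S^2_{1,0}$, and $\mathsf p'_t$ is bounded in $S^1_{1,0}$, uniformly in $\varepsilon$.

The matrices $\mathsf p/|\eta|^2$ are bounded, so (iv) and compactness give $|e^{-r\mathsf p}|\le Ce^{-\lambda r|\eta|^2/2}$. Differentiating by Duhamel's formula shows that $r^{\gamma/2}e^{-r\mathsf p_s}$ is bounded in $S^{-\gamma}_{1,0}$ for $r\le T$ and $\gamma=0,1,2$.

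Take the parametrix $E_{t,s}=\mathrm{Op}(e^{-(t-s)\mathsf p_s})$. By the composition formula, $(t-s)^{1/2}(\partial_t-\mathcal L_t)E_{t,s}$ has symbol bounded in $S^0_{1,0}$. The Volterra series correcting $E$ therefore converges. It gives a solution operator with
$$\|U_{t,s}\|_{B^\alpha_{p,\infty}\to B^{\alpha+\gamma}_{p,\infty}}\le C(t-s)^{-\gamma/2},\qquad\gamma=0,1 .$$
The same construction solves the adjoint equation. This gives uniqueness, hence $U_{t,s}=U_{t,r}U_{r,s}$, and the bound extends to $\gamma=4$. Now take $\alpha=\pm n$ and $\gamma\in\{0,4\}$. ∎

We take $n=2m+6$ and record two consequences, obtained by summing over blocks with Young's inequality. With $k_j(r)=4^j(1+4^jr)^{-2}$, which has integral one on $\mathbb R_+$,
$$\Big\|\Delta_j\Lambda\int_0^tU_{t,s}R_s\,ds\Big\|_p\le C\sum_l4^{-|j-l|}\int_0^tk_j(t-s)\,4^{-l}\|\Delta_l\Lambda R_s\|_p\,ds.\tag{2.4}$$
For fixed $t$, write $g_s=U_{t,s}^*g$. For $0\le n'\le2m$,
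$$\sup_{s\le t}\|g_s\|_{(n')}^2+\int_0^t\|\nabla g_s\|_{(n')}^2ds\le C\|g\|_{(n')}^2,\qquad\|g_s\|_\infty\le C\sum_j\|\Delta_jg\|_\infty.\tag{2.5}$$
If the backward equation has a source $f$, the first bound holds for $n'=0$ with $C\int_0^t\|f_s\|_{H^{-1}}^2ds$ added on the right.

**Lemma 2.2.** *For $1\le p\le\infty$ we have $[\mathcal Q(\nu,\nu')]_p\le C\|\Lambda\nu\|_{2p}\|\Lambda\nu'\|_{2p}$. If $\|\Lambda\nu\|_\infty\le1$, then*
$$[\mathcal N(\nu)-\mathcal Q(\nu,\nu)]_p\le C\|\Lambda\nu\|_{3p}^3,\qquad[\mathcal N(\nu)]_p\le C\|\Lambda\nu\|_{2p}^2 .$$
*Moreover, for $\varepsilon2^l\le1$ and any $\nu$,*
$$4^{-l}\|\Delta_l\mathcal Q(\nu,\nu)\|_2\le C\varepsilon2^l\|\Lambda\nu\|_4^2+C\sum_{(\chi,g,h)}\big\|\Delta_l\big(\chi(x)\langle\nu,g^x\rangle\langle\nu,h^x\rangle\big)\big\|_{L^2_x}.\tag{2.6}$$
*The sum has a bounded number of terms, in which $\|\chi\|_{C^1}\le C$ and $g,h$ are bumps.*

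*Proof.* We omit species indices. Apart from the pair force $\mathcal K$, the map $\mathcal Q$ is a sum of first and second derivatives of terms
$$\chi\,(\psi_\varepsilon*\nu)\,\nu',\qquad\chi\,(\psi_\varepsilon*\nu')\,\nu,\qquad\chi\,(\psi_\varepsilon*\nu)(\psi'_\varepsilon*\nu').$$
Here $\psi,\psi'\in C_c^\infty$ and $\chi$ has bounded derivatives. The operators $\Delta_l\Lambda(\varepsilon\partial)^\alpha$, $|\alpha|\le2m$, are uniformly bounded on $L^p$. Thus (2.1), (2.2) with $n=1$, and Hölder's inequality give the bilinear bound for these terms. Using $n=2$ gives (2.6) for them, because the kernel of $\Lambda^2$ is a bump. The cubic bound follows in the same way from Taylor's formula in $u$.

The pair force contributes only $\mathcal Q'=-\frac12\nabla\cdot(\nu\mathcal K\nu'+\nu'\mathcal K\nu)$. If $\varepsilon2^l\ge1$, it is treated as above, since $2^l/\varepsilon\le4^l$. Otherwise, let $\varphi$ have frequencies $O(2^l)$. Because $\kappa$ is odd, the classical symmetrization gives
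$$\langle\mathcal Q',\varphi\rangle=\frac1{2\varepsilon}\iint\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot\kappa_\varepsilon(x-y)\,\nu(dx)\nu'(dy).$$
Lift to $\mathbb R^d$ and replace the difference by $\nabla^2\varphi(x)(x-y)$. This gives a term of the previous type, with $\psi(z)=\kappa(z)\otimes z$.

The Taylor remainder is an average over $r\in[0,1]$ of integrals of $\varepsilon\,\partial^3\varphi(x-r(x-y))\,\psi'_\varepsilon(x-y)$ against $\nu\otimes\nu'$. Write $\nu=\Lambda^{-1}\Lambda\nu$, do the same for $\nu'$, and integrate by parts. Each $\varepsilon\partial$ falling on $\varphi$ costs $\varepsilon2^l\le1$. The remainder is therefore at most
$$C\varepsilon8^l\|\varphi\|_{p'}\|\Lambda\nu\|_{2p}\|\Lambda\nu'\|_{2p}.$$
This completes the bilinear bound and (2.6). The bound on $[\mathcal N(\nu)]_p$ follows from the bilinear and cubic bounds. ∎

### 2.2. Fluctuations of the empirical measure

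Let $\tau=\inf\{t\le T:\|\Lambda\nu_t\|_\infty\ge\delta\}$, with $\inf\emptyset=\infty$, and let $\Omega_0=\{\tau=\infty\}$. Define random distributions by
$$\langle\xi_t,g\rangle=\langle\nu_0,g_0\rangle+\frac{\sqrt2}N\sum_i\int_0^{t\wedge\tau}\nabla g_s(X^i_s)\cdot a[\mu_s](X^i_s)^{1/2}dB^i_s,\qquad\zeta_t=\int_0^{t\wedge\tau}U_{t,s}\mathcal N(\nu_s)\,ds .$$
Itô's formula gives $\nu_t=\xi_t+\zeta_t$ for $t\le\tau$.

**Proposition 2.3.** *Let $A\ge2$, and let $D$ be large in terms of $A$. Then $\mathbb P(\Omega_0^c)\le N^{-A}$, and for $t\le T$,*
$$\log\mathbb Ee^{\langle\xi_t,g\rangle}\le\frac CN\|g\|_{(d)}^2\qquad\text{if }\sum_j\|\Delta_jg\|_\infty\le N,\tag{2.7}$$
$$\mathbb E\|\Lambda\xi_t\|_8^8+\mathbb E\,\mathbf 1_{t<\tau}\|\Lambda\nu_t\|_8^8\le CM^{-4},\tag{2.8}$$
$$\mathbb E\big[\mathbf 1_{t<\tau}\mathcal N(\nu_t)-\mathcal Q(\xi_t,\xi_t)\big]_2^2\le CM^{-3}\log^2N.\tag{2.9}$$

*Proof.* By (2.3) and (2.5), the stochastic integral has bracket at most $C\|g\|_{(d)}^2/N$. The initial term is a sum of independent centred variables bounded by $C$, with total variance at most $C\|g\|_2^2/N$. This proves (2.7). Applying it to multiples of translates of $G_\varepsilon$ gives
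$$\mathbb P(|\Lambda\xi_t(x)|>r)\le2e^{-cM\min(r,r^2)},\tag{2.10}$$
and hence the bound on $\xi$ in (2.8).

For $s<\tau$, the distribution $\mathcal N(\nu_s)$ is a sum of first and second derivatives of measures of total variation at most $C/\varepsilon$. Consequently, for $l\ge C\log N$,
$$4^{-l}\|\Delta_l\Lambda\mathcal N(\nu_s)\|_\infty\le C\varepsilon^{-1}2^{ld}(\varepsilon2^l)^{-2m}\le2^{-l}/N .$$
Use Lemma 2.2 for the other blocks and sum (2.4) over $j$. For a deterministic $k_*\ge0$ with $\int k_*\le C\log N$, we get
$$\|\Lambda\zeta_t\|_p\le\int_0^tk_*(t-s)\mathbf 1_{s<\tau}\|\Lambda\nu_s\|_{2p}^2\,ds+C/N.\tag{2.11}$$
In particular $\|\Lambda\zeta_t\|_\infty\le C\delta^2\log N+C/N\le\delta/4$.

Take a space-time grid of mesh $N^{-C}$ containing time $0$. The coefficients of (1.1) and $\nabla G_\varepsilon$ are bounded by a power of $N$. So for $C$ large, $\Lambda\nu$ oscillates by at most $\delta/4$ on every cell, except with probability $e^{-N}$. By (2.10), $|\Lambda\xi|\le\delta/4$ on the grid, except with probability $N^{C-cD^2}$.

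Suppose neither exception occurs and $\tau\le T$. Comparing with the last grid time $t\le\tau$ gives $\|\Lambda\nu_\tau\|_\infty\le3\delta/4$, which is impossible. Thus $\mathbb P(\Omega_0^c)\le N^{-A}$.

Next, use (2.11) in $L^8(\Omega\times\mathsf E)$, with $\|\Lambda\nu_s\|_{16}^2\le\delta\|\Lambda\nu_s\|_8$ for $s<\tau$. Since $\delta\log N$ is small, the integral is absorbed and (2.8) follows. Then (2.11) with $p=4$ gives $\mathbb E\|\Lambda\zeta_t\|_4^4\le C(\log N/M)^4$.

On $\{t<\tau\}$ we have $\mathcal Q(\nu,\nu)-\mathcal Q(\xi,\xi)=\mathcal Q(\zeta,\nu+\xi)$. Lemma 2.2 and Hölder's inequality now give (2.9), the event $\{\tau\le t\}$ contributing at most $CN^{-A/2}M^{-2}$. ∎

We call a term *negligible* if it is at most $C_\theta N^{C-A/2}$. We fix $A$ so that all such terms below are at most $N^{-2}\le r_k$, and then we fix $D$.

The bound just obtained on $\zeta$ loses a logarithm. To remove it, we compare $\xi_t$ with a Gaussian field of covariance
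$$\Gamma_t(g,h)=\frac1N\mathrm{Cov}_{\rho_0}(g_0,h_0)+\frac2N\int_0^t\langle\rho_s,\nabla g_s\cdot a[\rho_s]\nabla h_s\rangle\,ds .$$

**Lemma 2.4.** *For any partial derivative $\partial$,*
$$|\Gamma_t(g,h)|+|\Gamma_t(\partial g,h)+\Gamma_t(g,\partial h)|\le\frac CN\|g\|_2\|h\|_2.\tag{2.12}$$
*When $\xi_t$ is tested against bumps, its mixed second and fourth moments agree with those of a centred Gaussian field of covariance $\Gamma_t$, up to $O(\delta/M)$ and $O(\delta/M^2)$ respectively.*

*Proof.* The bound on $\Gamma_t(g,h)$ follows from (2.5). The difference $(\partial g)_s-\partial g_s$ solves the backward equation with zero terminal value and source $\pm[\partial,\mathcal L_s^*]g_s$. This source has norm at most $C\|g\|_2$ in $L^2_sH^{-1}$. We may therefore replace $(\partial g)_s$ and $(\partial h)_s$ by $\partial g_s$ and $\partial h_s$. An integration by parts then moves $\partial$ onto $\rho_0$ and $\rho_sa[\rho_s]$, which proves (2.12).

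For bumps $g^{(i)}$, let $Z^i_s$, $s\le t$, be the martingales that define $\langle\xi_t,g^{(i)}\rangle$. Their $L^4$ norms are $O(M^{-1/2})$. By (2.3) and $|\langle\nu,f\rangle|\le\|\Lambda\nu\|_\infty\|\Lambda^{-1}f\|_1$, the derivative of $\langle Z^i,Z^j\rangle_s$ differs from the integrand of $\Gamma_t(g^{(i)},g^{(j)})$ by at most
$$\frac CN(\delta+\mathbf 1_{\Omega_0^c})\|\nabla g^{(i)}_s\|_{(2m)}\|\nabla g^{(j)}_s\|_{(2m)}.$$
The time integral of this is at most $C(\delta+\mathbf 1_{\Omega_0^c})/M$. This gives the second moments, at every time $s\le t$.

Insert these estimates into Itô's formula for $Z^1Z^2Z^3Z^4$. The main terms integrate to Wick's formula, and the errors to $O(\delta/M^2)$. The fourth cumulant at $s=0$ is $O(N^{-3}\varepsilon^{-3d})=O(M^{-3})$, because $\|g_0^{(i)}\|_\infty+\|g^{(i)}_0\|_2^2\le C\varepsilon^{-d}$. ∎

**Proposition 2.5.** *For $t\le T$, we have $\mathbb E\|\Lambda^2\zeta_t\|_2^2\le CM^{-2}$.*

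*Proof.* By almost orthogonality of the blocks, (2.4) and (2.9),
$$\mathbb E\|\Lambda^2\zeta_t\|_2^2\le\frac{C\log^3N}{M^3}+C\sum_l\frac{16^{-l}}{1+\varepsilon2^l}\sup_{s\le t}\mathbb E\|\Delta_l\Lambda\mathcal Q(\xi_s,\xi_s)\|_2^2 .$$
By Lemma 2.2 and (2.8), the indices with $\varepsilon2^l>1$ contribute $O(M^{-2})$, and so does the first term of (2.6).

It remains to treat $f(x)=\chi(x)\langle\xi_s,g^x\rangle\langle\xi_s,h^x\rangle$. The kernel of $\Delta_l^2$ has $L^1$ norm $O(1)$ and supremum $O(2^{ld})$. With $\Gamma=\Gamma_s$, Lemma 2.4 gives
$$\mathbb E\|\Delta_lf\|_2^2\le\big\|\Delta_l\big(\chi\,\Gamma(g^x,h^x)\big)\big\|_2^2+C2^{ld}\sum_{g',h'\in\{g,h\}}\iint\Gamma(g'^x,h'^y)^2dx\,dy+\frac{C\delta}{M^2}.$$
By (2.12), the function $x\mapsto\Gamma(g^x,h^x)$ has $C^1$ norm $O(1/M)$. By (2.12) and duality in $y$,
$$\int\Gamma(g'^x,h'^y)^2dy\le CN^{-2}\|g'\|_2^2\|h'\|_1^2\le C\varepsilon^dM^{-2}.$$
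Hence $\mathbb E\|\Delta_lf\|_2^2\le CM^{-2}(4^{-l}+(\varepsilon2^l)^d+\delta)$. The sum over $\varepsilon2^l\le1$ is $O(M^{-2})$. ∎

### 2.3. Control of the entropy by the Fisher information

We drop the index $t$ and write $X^{1:k}=(X^1,\dots,X^k)$. Set
$$f_k=\frac{F^k}{\rho^{\otimes k}},\qquad\mathsf s_k=\nabla_1\log f_k(X^{1:k}),\qquad J_k=\mathbb E|\mathsf s_k|^2,\qquad h_k=\frac{H^k}k .$$
We have $\mathsf s_k=\mathbb E[\mathsf s_N|X^{1:k}]$, so $J_k$ is nondecreasing in $k$. By the chain rule and exchangeability, the increments $H^k-H^{k-1}$ are nonnegative and nondecreasing. Hence $h_k$ is nondecreasing too.

Let $\mathcal S$ be the $\sigma$-field of permutation-invariant events of $(X_0^i,B^i)_{i\le N}$. Then $\mu,\tau,\xi,\zeta$ are $\mathcal S$-measurable. Given $\mathcal S$, the vector $X^{1:N}$ is a uniformly random ordering of the atoms of $\mu$. Let $\mu^{\le k}$ and $\mu^{>k}$ be the empirical measures of the first $k$ and the last $N-k$ particles, so that
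$$\mu-\mu^{>k}=\frac k{N-k}(\mu^{\le k}-\mu).\tag{2.13}$$
We will use that the variance of a sample mean is no larger without replacement than with replacement.

**Proposition 2.6.** *For $\theta\in(0,1]$ and $\delta\log N$ small in terms of $\theta$,*
$$h_k\le C\theta^2\varepsilon^2J_k+C_\theta r_k,\qquad1\le k\le N .$$

*Proof.* Let $\ell=\theta\varepsilon$, let $\gamma$ be the standard Gaussian density, and let $\Theta$ be convolution with $\gamma_\ell$. Obtain $Y^i$ from $X^i$ by adding independent noise of law $\gamma_\ell$ to the position. Put $\hat H^k=H(\mathrm{Law}(Y^{1:k})|(\Theta\rho)^{\otimes k})$.

The measure proportional to $\rho^\sigma(x)\gamma_\ell(y-x)dx$ is a bounded perturbation of a Gaussian projected onto the torus. It satisfies a logarithmic Sobolev inequality with constant $C\ell^2$, and so do products of such measures. The law of $X^{1:k}$ given $Y^{1:k}$ has density proportional to $f_k$ with respect to such a product. The chain rule therefore gives
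$$H^k\le\hat H^k+C\ell^2kJ_k.$$
It remains to prove $\hat H^k\le C_\theta kr_k$.

*Step 1: the information in $k\le N/2$ particles.* By (2.13), and by (2.1) and (2.8),
$$\mathbb E\|\Theta(\mu^{>k}-\mu)\|_2^2\le\frac{4k}{N^2}\|\gamma_\ell\|_2^2\le\frac{C_\theta k}{NM},\qquad\mathbb E\|\Theta\nu\|_2^2\le\frac{C_\theta}M.\tag{2.14}$$
Given $\mathcal S$, $X^{1:j}$ and $Y^{1:j}$, the variable $Y^{j+1}$ has law $\Theta\mu^{>j}$. Also $H(\pi|\Theta\rho)\le L\|\pi-\Theta\rho\|_2^2$ for every density $\pi$. By the chain rule and convexity, the mutual information satisfies
$$I(\xi;Y^{1:k})\le\mathbb EH\big(\mathrm{Law}(Y^{1:k}|\mathcal S)\,\big|\,(\Theta\rho)^{\otimes k}\big)\le\sum_{j<k}\mathbb EH(\Theta\mu^{>j}|\Theta\rho)\le\frac{C_\theta k}M.\tag{2.15}$$

*Step 2: the bound for $k\le N/2$.* Let $\varphi=\mathbb E[\mathbf 1_{\Omega_0}\Theta\nu\,|\,Y^{1:k}]$ and $g=\Theta\varphi$. Since $\|\varphi\|_\infty\le C_\theta\delta$,
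$$\sum_j\|\Delta_jg\|_\infty\le C_\theta\delta\log N\le1,\qquad\|g\|_{(4m)}\le C_\theta\|\varphi\|_2 .$$
Propositions 2.3 and 2.5 give
$$\mathbb E\|\varphi\|_2^2=\mathbb E\,\mathbf 1_{\Omega_0}\langle\xi+\zeta,g\rangle\le\mathbb E\langle\xi,g\rangle+\frac{C_\theta}M\big(\mathbb E\|\varphi\|_2^2\big)^{1/2}.$$
The test function $g$ depends on $\xi$. We pay for this dependence with the mutual information, as in [18]. For $0<y\le1$, (2.7) shows that $\exp(yN\langle\xi,g\rangle-C_\theta y^2N\|\varphi\|_2^2)$ has mean at most one under the product of the laws of $\xi$ and $Y^{1:k}$. By the entropy inequality,
$$\mathbb E\langle\xi,g\rangle\le\frac{I(\xi;Y^{1:k})}{yN}+C_\theta y\,\mathbb E\|\varphi\|_2^2 .$$
Choosing $y$ small and using (2.15), we find $\mathbb E\|\varphi\|_2^2\le C_\theta r_k$. Together with (2.14), this gives
$$\hat H^{k+1}-\hat H^k\le L\,\mathbb E\big\|\mathbb E[\Theta(\mu^{>k}-\rho)|Y^{1:k}]\big\|_2^2\le C_\theta r_k,\qquad 0\le k\le N/2 .$$
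Summation proves the claim for $k\le N/2$.

*Step 3: the bound for $k>N/2$.* It suffices to show $\hat H^N\le C_\theta N/M$. We use the following result of Han and Niles-Weed [8, Section 1.2]. Let $p_1,\dots,p_n$ be probability densities with average $\bar p$, and let $\Pi$ be the symmetrization of $p_1\otimes\dots\otimes p_n$. Let $1=\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of the matrix $(\frac1n\int p_ip_j/\bar p)_{ij}$. Then
$$H(\Pi|\bar p^{\otimes n})\le\log\big(1+\chi^2(\Pi|\bar p^{\otimes n})\big)\le-\sum_{i\ge2}\log(1-\lambda_i).\tag{2.16}$$

Apply this on $\Omega_0$ to $p_i=\gamma_\ell(\cdot-x_i)$, where the $x_i$ are the positions of one species $\sigma$. The nonzero $\lambda_i$ are the nonzero eigenvalues of the reversible Markov operator on $L^2(\bar p)$ with joint density $\frac1n\sum_ip_i(y)p_i(y')$.

On $\Omega_0$ we have $c\le\bar p\le C$ and $\gamma_{\ell/\sqrt2}*\mu^\sigma\ge c$. On $\mathbb R^d$ one has
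$$\gamma_\ell(y-x)\gamma_\ell(y'-x)=\gamma_{\sqrt2\ell}(y-y')\,\gamma_{\ell/\sqrt2}\big(x-\tfrac{y+y'}2\big).$$
Periodizing, we see that the joint density is at least $c\,\gamma_{\sqrt2\ell}(y-y')$. Comparison of Dirichlet forms and the min-max principle give
$$1-\lambda_i\ge c\,(1-e^{-\ell^2|\eta_i|^2}),$$
where the $\eta_i$ enumerate $2\pi\mathbb Z^d$ by increasing modulus. Moreover $\sum_i\lambda_i=\frac1n\sum_i\int p_i^2/\bar p\le C\ell^{-d}$. The right side of (2.16) is thus at most
$$\sum_{0<|\eta|\le1/\ell}\log\frac C{\ell^2|\eta|^2}+C\sum_i\lambda_i\le C\ell^{-d}.$$
On $\Omega_0^c$, convexity bounds the left side by $C_\theta N\log N$, which contributes a negligible term.

The labels have the same law as under $(\Theta\rho)^{\otimes N}$, so we may condition on them without cost. Conditioning further on $\mathcal S$ increases the mean entropy. It also makes the species independent, each with a law $\Pi$ as above. For any density $p$ we have $H(\Pi|p^{\otimes n})=H(\Pi|\bar p^{\otimes n})+nH(\bar p|p)$. Summing over species and using (2.14),
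$$\hat H^N\le C_\theta\varepsilon^{-d}+N\,\mathbb EH(\Theta\mu|\Theta\rho)\le C_\theta N/M.\qquad∎$$

### 2.4. Derivation of the differential inequalities

A crude gradient bound will let us discard $\Omega_0^c$.

**Lemma 2.7.** *For all $k\le N$ and $t\le T$, we have $|\mathsf s_k|\le N^C$.*

*Proof.* It suffices to treat $k=N$, and we use Bernstein's method. For fixed labels, $F=F^N$ solves
$$\partial_tF=\mathsf A:\nabla^2F+\mathsf B\cdot\nabla F+\mathsf cF\qquad\text{on }\mathbb T^{dN}.$$
Here $\mathsf A\ge\lambda\,\mathrm{Id}$, and the coefficients and their gradients are bounded by $N^C$. The maximum principle gives $|\log F|\le R$ with $R=N^C$. The function $w=(R+1-\log F)^{1/2}\ge1$ satisfies
$$\partial_tw=\mathsf A:\nabla^2w+(w^{-1}-2w)\nabla w\cdot\mathsf A\nabla w+\mathsf B\cdot\nabla w-\frac{\mathsf c}{2w}.$$
Differentiate this equation and multiply by $\nabla w$. At a space-time maximum of $|\nabla w|$ with $t>0$, we get
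$$0\le-\lambda|\nabla^2w|^2-2\lambda|\nabla w|^4+N^C\big(|\nabla w||\nabla^2w|+|\nabla w|^3+1\big).$$
Thus $|\nabla w|\le N^C$ there. The same bound holds at $t=0$. ∎

**Proposition 2.8.** *We have*
$$\frac{dh_N}{dt}\le-\frac\lambda2J_N+\frac C{\varepsilon^2}r_N,\tag{2.17}$$
*and, for $\varepsilon^{-d}\le k\le N/4$,*
$$\frac{dh_k}{dt}\le-\frac\lambda2J_k+C\Big(\delta^2+\frac1{k\varepsilon^d}\Big)J_{4k}+C\delta^4J_N+\frac C{\varepsilon^2}(h_{4k}+r_k).\tag{2.18}$$

*Proof.* Let $\alpha=(a[\mu]-a[\rho])(X^1)$ and $\beta=(b[\mu]-b[\rho])(X^1)$, viewed as functions of the configuration. Apply Itô's formula to $\log f_k$, and use exchangeability and $\frac d{dt}\int f_k\rho^{\otimes k}=0$. This gives
$$\frac{dh_k}{dt}=-\mathbb E[\mathsf s_k\cdot a[\rho]\mathsf s_k]+\mathbb E[\alpha:\nabla_1\mathsf s_k+\beta\cdot\mathsf s_k].$$
Integrating by parts in $x_1$ against $F^N$, we obtain
$$\frac{dh_k}{dt}\le-\lambda J_k-\mathbb E[\alpha\mathsf s_N\cdot\mathsf s_k]+\mathbb E[W\cdot\mathsf s_k],\qquad W=\beta-\nabla_1\cdot\alpha-\alpha\nabla\log\rho.\tag{2.19}$$
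All these variables are bounded by $N^C$. Hence $\Omega_0^c$ contributes only negligible terms, which we omit.

Put $\Psi\nu=(\Phi_\varepsilon*\nu,\ \varepsilon\nabla\Phi_\varepsilon*\nu,\ \varepsilon\mathcal K\nu)$ and $V=\Psi\nu(X^1)$. The kernel $\Psi(x,y)$ is bounded by $C\varepsilon^{-d}$ and vanishes at distances above $C\varepsilon$. On $\Omega_0$ we have $|V|\le C\delta$, and Taylor's formula gives
$$\alpha=\mathsf L_1V+O(|V|^2),\qquad\varepsilon W=\mathsf L_2V+O(|V|^2+M^{-1}).\tag{2.20}$$
Here $\mathsf L_1,\mathsf L_2$ are bounded linear maps depending only on $(t,X^1)$. The term $M^{-1}$ comes from the self-interaction in $\nabla_1\cdot\alpha$. By exchangeability, (2.3), (2.1) and (2.8),
$$\mathbb E\,\mathbf 1_{\Omega_0}|V|^4=\mathbb E\,\mathbf 1_{\Omega_0}\langle\mu,|\Psi\nu|^4\rangle\le CM^{-2}.\tag{2.21}$$
For $k=N$, the last two terms of (2.19) are thus at most $C\delta J_N+C\varepsilon^{-1}(J_N/M)^{1/2}$. This proves (2.17).

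Now let $\varepsilon^{-d}\le k\le N/4$. Let $\mathcal S_k$ be generated by $\mathcal S$ and $X^{1:k}$, and let $\mu'$ be the empirical measure of $X^{k+1:2k}$. Given $\mathcal S_k$, these particles are sampled without replacement from $\mu^{>k}\le2\mu$. So on $\Omega_0$, for every $x$,
$$\mathbb E\big[|\Psi(\mu'-\mu^{>k})(x)|^2\,\big|\,\mathcal S_k\big]\le\frac C{k\varepsilon^d}.\tag{2.22}$$

*The diffusion term.* The variable
$$\tilde V=V+\tfrac{N-k}N\Psi(\mu'-\mu^{>k})(X^1)$$
depends only on $X^{1:2k}$, and $\mathbb E[\tilde V|\mathcal S_k]=V$. The score $\mathsf s_N$ is symmetric in $X^2,\dots,X^N$, so it is $\mathcal S_k$-measurable. Therefore
$$\mathbb E[(\mathsf L_1V)\mathsf s_N\cdot\mathsf s_k]=\mathbb E[(\mathsf L_1\tilde V)\mathsf s_N\cdot\mathsf s_k]=\mathbb E[(\mathsf L_1\tilde V)\mathsf s_{2k}\cdot\mathsf s_k].$$
By (2.22), $\mathbb E|\tilde V|^2|\mathsf s_k|^2\le C(\delta^2+(k\varepsilon^d)^{-1})J_k$. The quadratic remainder in $\alpha$ is $O(\delta^2)$. Young's inequality now gives
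$$|\mathbb E[\alpha\mathsf s_N\cdot\mathsf s_k]|\le\frac\lambda4J_k+C\Big(\delta^2+\frac1{k\varepsilon^d}\Big)J_{2k}+C\delta^4J_N.\tag{2.23}$$

*The drift term.* By (2.20) and (2.21),
$$\mathbb E[W\cdot\mathsf s_k]\le\frac\lambda4J_k+\frac C{\varepsilon^2}\Big(\mathbb E\big|\mathbb E[V|X^{1:k}]\big|^2+M^{-2}\Big).\tag{2.24}$$
Condition on $\mathcal S_1$. On $\Omega_0$, the variable $k\Psi(\mu^{\le k}-\mu)(X^1)$ has conditional mean $O(\varepsilon^{-d})$ and conditional variance $O(k\varepsilon^{-d})$. By (2.13), replacing $V$ with $\Psi(\mu^{>k}-\rho)(X^1)$ therefore costs $Cr_k$ in mean square.

Let $\Pi$ and $\Pi'$ be the laws of $X^{k+1:2k}$ given $X^{1:k}$ and given $X^{2:k}$ respectively. Let $\pi$ be the law of $X^1$ given $X^{2:k}$. Put $v_x=\Psi(\mu'-\rho)(x)$, a function of $X^{k+1:2k}$. We must estimate $\mathbb E|\langle\Pi,v_{X^1}\rangle|^2$.

Outside an event of probability $2N^{2-A}$, both conditional probabilities of $\Omega_0^c$ are at most $N^{-2}$. In that case, (2.22) and $\pi\le2\mathbb E[\mu|X^{2:k}]$ give
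$$\sup_x\langle\Pi+\Pi',|v_x|^2\rangle\le C,\qquad\sup_x\int\big(|\Psi(x,y)|+|\Psi(y,x)|\big)\pi(dy)\le C .$$
The squared Hellinger distance is at most the relative entropy, so the Cauchy–Schwarz inequality yields
$$|\langle\Pi-\Pi',v_{X^1}\rangle|^2\le CH(\Pi|\Pi').$$
Next, $\langle\Pi',v_x\rangle=\Psi(\pi-\rho)(x)$, and by the same argument
$$\int|\Psi(\pi-\rho)|^2d\pi\le C\iint|\Psi(x,y)|\,(\sqrt\pi-\sqrt\rho)^2(y)\,dy\,\pi(dx)\le CH(\pi|\rho).$$
The mean of $H(\Pi|\Pi')$ is the mutual information of $X^1$ and $X^{k+1:2k}$ given $X^{2:k}$. By the chain rule and the monotonicity of increments,
$$\mathbb EH(\Pi|\Pi')+\mathbb EH(\pi|\rho)=H^{2k}-H^{2k-1}\le2h_{4k}.$$
We conclude that $\mathbb E|\mathbb E[V|X^{1:k}]|^2\le C(h_{4k}+r_k)$. Combining this with (2.19), (2.23) and (2.24) proves (2.18). ∎

### 2.5. Solution of the system of inequalities

Let $R$ be a large constant, and first suppose $k\ge R\varepsilon^{-d}$. Let $n\ge0$ be the first integer with $4^nk>N/4$. Put $k_l=4^lk$ for $l<n$, and $k_n=N$. Take weights $\omega_l=8^{-l}$ for $l<n$ and $\omega_n=8^{-n}+R\delta^4$. Define
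$$\mathcal H=\sum_{l\le n}\omega_lh_{k_l},\qquad\mathcal J=\sum_{l\le n}\omega_lJ_{k_l}.$$
Since $r_{k_l}\le4^{l+1}r_k$ and $R\delta^4r_N\le M^{-2}$, we have $\sum_l\omega_lr_{k_l}\le Cr_k$.

Sum (2.17) and (2.18) with these weights, using the monotonicity of $h$ and $J$ at the last step. For $R$ large and $\delta$ small, the terms in $J_{4k_l}$ are absorbed by the next level. The terms in $\delta^4J_N$ are absorbed by the extra weight $R\delta^4$. Proposition 2.6 then gives
$$\frac{d\mathcal H}{dt}\le-\frac\lambda4\mathcal J+\frac C{\varepsilon^2}(\mathcal H+r_k)\le\frac1{\varepsilon^2}\Big(\big(C-c\theta^{-2}\big)\mathcal H+C_\theta r_k\Big).$$
Fix $\theta$ so that $C-c\theta^{-2}\le-1$. As $\mathcal H(0)=0$, it follows that $h_k\le\mathcal H\le C_\theta r_k$ on $[0,T]$.

Finally, if $k<k'=\lceil R\varepsilon^{-d}\rceil$, then $h_k\le h_{k'}\le C_\theta r_{k'}\le C_\theta M^{-2}$. This proves Theorem 1.1. ∎

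## 3. Proofs of Theorem 1.2 and Corollary 1.3

### 3.1. Optimality of the rate

In the setting of Theorem 1.2, we have $a\ge\frac74\mathrm{Id}$, $P=|z|^2(2+\hat\phi(z))\ge|z|^2$ and $\mathcal L\nu=\Delta(2\nu+\phi_\varepsilon*\nu)$. All of Section 2 applies, with $T=t$. The form $\Gamma_s$ is translation invariant and explicit:
$$\Gamma_s(g,g)=\frac1N\sum_{\eta\in2\pi\mathbb Z^d\setminus0}\Big(1-\frac{\hat\phi(\varepsilon\eta)}{2+\hat\phi(\varepsilon\eta)}\big(1-e^{-2s|\eta|^2(2+\hat\phi(\varepsilon\eta))}\big)\Big)|\hat g(\eta)|^2.\tag{3.1}$$

*The term $k/M^2$.* Let $f=\cos2\pi x_1$. By (2.9), for some $\omega\in[0,12\pi^2]$,
$$\frac d{ds}\mathbb E\langle\nu_s,f\rangle=-\omega\,\mathbb E\langle\nu_s,f\rangle-4\pi^2\,\mathbb E\Big[\langle\xi_s,f\,\phi_\varepsilon*\xi_s\rangle+\int(2+f)f\,(\phi_\varepsilon*\xi_s)^2\Big]+O\Big(\frac{\log N}{M^{3/2}}\Big).$$
Expand the first term in the bracket by (2.2) with $n=2$, and apply Lemma 2.4. Since $\Gamma_s$ is translation invariant and $f$ and its derivatives have zero mean, this term has expectation $O(\delta/M)$.

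The second term has expectation $\frac12\Gamma_s(\phi_\varepsilon,\phi_\varepsilon)+O(\delta/M)$. The multiplier in (3.1) is at least $2/3$, so $\Gamma_s(\phi_\varepsilon,\phi_\varepsilon)\ge c/M$ for small $\varepsilon$. Therefore $\mathbb E\langle\nu_t,f\rangle\le-c/M$, and Pinsker's inequality gives
$$H^k_t\ge kH^1_t\ge ck/M^2 .$$
This also settles the case $k=1$ of the theorem, since $M\le N$.

*The term $k^2/(NM)$.* Let $k\ge2$. Choose an even Schwartz function $\psi$ with $0\le\hat\psi\le1$, $\hat\psi(0)=1$, and $\hat\phi\ge1/2$ on the support of $\hat\psi$. Put
$$w(x)=\sum_{\eta\ne0}\hat\psi(\varepsilon\eta)^2e^{i\eta\cdot x}.$$
For small $\varepsilon$, both $w(0)$ and $\|w\|_2^2$ are of order $\varepsilon^{-d}$. By Lemma 2.4, Proposition 2.5 and (3.1),
$$\frac{w(0)}N+\frac{N-1}N\mathbb E\,w(X^1_t-X^2_t)=\mathbb E\|\psi_\varepsilon*\nu_t\|_2^2\le(1-c)\frac{w(0)}N+\frac{C\delta}M .$$
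Thus $\mathbb E\,w(X^1_t-X^2_t)\le-c/M$. For $0<y\le1$, the entropy inequality gives
$$H^k_t\ge\frac{cyk^2}{NM}-\log Z,\qquad Z=\int_{\mathbb T^{dk}}\exp\Big(-\frac yN\sum_{i\ne j}w(x_i-x_j)\Big)dx.\tag{3.2}$$

Let $\mathsf W$ be the centred Gaussian field with covariance $2yw/N$. It is a linear function of a finite standard Gaussian vector, and its pointwise variance is $v\le Cy/M$. Then
$$Z=\mathbb E\Big(e^{v/2}\int e^{i\mathsf W}\Big)^k\le\mathbb Ee^{k(\Xi-1)},\qquad\Xi=e^{v/2}\Big|\int e^{i\mathsf W}\Big| .$$
Since $\int w=0$, we have $\mathbb E\Xi^2=\int e^{2yw/N}\le1+Cy^2/(NM)$. Hence $\mathbb E\Xi-1\le Cy^2/(NM)$.

The covariance operator of $\mathsf W$ has norm at most $2y/N$ and annihilates constants. The gradient of $\Xi$ in the Gaussian vector therefore satisfies
$$|\nabla\Xi|^2\le\frac{Cy}N\|e^{i\mathsf W}-1\|_2^2\le\frac{Cy}N\|\mathsf W\|_2^2 .$$
The Maurey–Pisier inequality [17] states that $\mathbb Ee^{g-\mathbb Eg}\le\mathbb Ee^{\pi^2|\nabla g|^2/8}$ for Lipschitz functions $g$ of a standard Gaussian vector. Since $k\le N$, for $y$ small it gives
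$$\mathbb Ee^{k(\Xi-\mathbb E\Xi)}\le\mathbb E\exp\Big(\frac{Cyk^2}N\|\mathsf W\|_2^2\Big)\le\exp\Big(\frac{Cyk^2v}N\Big).$$
So $\log Z\le Cy^2k^2/(NM)$. Taking $y$ small in (3.2) completes the proof of Theorem 1.2. ∎

### 3.2. Passage to the local equation

Linearize $\mathcal F$ at $\varrho$ instead of $\rho$. For small $\varepsilon$, continuity of the eigenvalues of $P/|z|^2$ gives (iv) with $\lambda/2$. Lemma 2.1 uses only (iv) and the space-time regularity of the reference density, so it now holds for every $n$. With $\alpha=n_0+\frac12$, the map $R\mapsto\int_0^tU_{t,s}R_sds$ is then bounded from $L^\infty_tC^{\alpha-2}$ to $L^\infty_tC^\alpha$, uniformly in $\varepsilon$.

The function $\rho=\varrho+v$ solves (1.2) if
$$v_t=\int_0^tU_{t,s}\big(\mathcal N(v_s)+\mathcal F(\varrho_s)-\partial_s\varrho_s\big)ds .$$
Because $\Phi$ is even and $\kappa$ is odd, $\mathcal F(\varrho)-\partial_t\varrho=O(\varepsilon^2)$ in $C^{\alpha-2}$. On the unit ball of $C^\alpha$,
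$$\|\mathcal N(v)-\mathcal N(v')\|_{C^{\alpha-2}}\le C(\|v\|_{C^\alpha}+\|v'\|_{C^\alpha})\|v-v'\|_{C^\alpha}.$$
For small $\varepsilon$, the contraction principle gives a solution with $\sup_t\|\rho_t-\varrho_t\|_{C^\alpha}\le C\varepsilon^2$. It is smooth by linear parabolic regularity. It satisfies (iii) and (iv) uniformly in $\varepsilon$, so Theorem 1.1 applies to it.

Finally, Pinsker's inequality gives $\|F^1_t-\rho_t\|_1\le C/M$, and hence
$$H(F^k_t|\varrho_t^{\otimes k})=H^k_t+kH(\rho_t|\varrho_t)+k\Big\langle F^1_t-\rho_t,\log\frac{\rho_t}{\varrho_t}\Big\rangle\le H^k_t+Ck\varepsilon^4+\frac{Ck\varepsilon^2}M .$$
Corollary 1.3 follows. ∎

## References

1. H. Abels, *Pseudodifferential and Singular Integral Operators*, De Gruyter, 2012.
2. M. Arnese, D. Lacker, Sharp propagation of chaos for mean field Langevin dynamics, control, and games, arXiv:2603.10988.
3. D. Belomestny, E. Morozova, Density-dependent McKean–Vlasov diffusions: subgaussian occupancy bounds and polynomial propagation of chaos, arXiv:2607.19583.
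4. L. Chen, E. S. Daus, A. Holzinger, A. Jüngel, Rigorous derivation of population cross-diffusion systems from moderately interacting particle systems, arXiv:2010.12389.
5. L. Chen, A. Holzinger, X. Huo, Quantitative convergence in relative entropy for a moderately interacting particle system on $\mathbb R^d$, arXiv:2311.01980.
6. J. Grass, A. Guillin, C. Poquet, Sharp propagation of chaos for McKean–Vlasov equation with non constant diffusion coefficient, arXiv:2410.20874.
7. N. Grunewald, F. Otto, C. Villani, M. G. Westdickenberg, A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009).
8. Y. Han, J. Niles-Weed, Approximate independence of permutation mixtures, arXiv:2408.09341.
9. F. Huber, Gaussian fluctuations of the moderately interacting Shigesada–Kawasaki–Teramoto particle system around the mollified mean-field limit, arXiv:2611.08601.
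10. B. Jourdain, S. Méléard, Propagation of chaos and fluctuations for a moderate model with smooth initial data, *Ann. Inst. H. Poincaré Probab. Statist.* 34 (1998).
11. D. Lacker, Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions, arXiv:2105.02983.
12. D. Lacker, L. Le Flem, Sharp uniform-in-time propagation of chaos, arXiv:2205.12047.
13. D. Lacker, L. C. Yeung, F. Zhou, Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation, arXiv:2409.08882.
14. Y. Li, L. Chen, Z. Zhang, Convergence towards the population cross-diffusion system from stochastic many-particle system, arXiv:2301.03306.
15. Y. Li, Y. Yin, Z. Zhang, Quantitative estimates of propagation of chaos for multi-species cross-diffusion equations, arXiv:2607.10088.
16. K. Oelschläger, A law of large numbers for moderately interacting diffusion processes, *Z. Wahrsch. Verw. Gebiete* 69 (1985).
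17. G. Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, Springer, 1986.
18. D. Russo, J. Zou, Controlling bias in adaptive data analysis using information theory, AISTATS, 2016.
19. S. Wang, Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels, arXiv:2403.13161.
20. *Convergence of particle systems to the porous medium equation in the full moderate interaction regime*, arXiv:2612.15945.
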